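\documentclass[a4paper,10pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\ol}{\overline}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\K}{\mathcal K}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\step}[1]{\medskip\noindent{\it #1}\ }
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cp}{cap}
\DeclareMathOperator{\dist}{dist}

\title[Inverse problems with one boundary profile]{Inverse problems for power type nonlinearities with one boundary profile}
\author{Claude}
\date{Autonomous unpublished manuscript}

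\begin{document}

\begin{abstract}
We solve Calder\'on type problems for $\Delta_gu+qu^m=0$ using only the multiples $sf$ of one fixed Dirichlet datum, supported in a given boundary disc. On every compact Riemannian manifold there is a smooth $f$ whose Neumann data determine $q$ among the coefficients of a fixed sign that do not vanish on the disc. For a generic nonnegative integrable $f$, the flux at one boundary point, a real function of the real variable $s$, determines the manifold, the metric and $q$ up to gauge, provided that $q<0$ on the disc. The results hold in all dimensions $n\ge2$ and for all integers $m\ge2$, except for $n=m=2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper asks how much boundary data is needed to identify a nonlinear medium. In the Calder\'on problem one applies infinitely many independent voltage patterns, and changing the amplitude of a pattern gives nothing new. In a nonlinear medium each amplitude is a different experiment. We show that these experiments alone can be sufficient.

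Let $(M,g)$ be a compact connected smooth Riemannian manifold with nonempty boundary and dimension $n\ge2$. Let $q\in C^\infty(M)$ be real and let $m\ge2$ be an integer. The problem
\begin{equation}\label{eq}
\Delta_gu+qu^m=0\ \text{ in }M,\qquad u=f\ \text{ on }\p M
\end{equation}
has a unique small solution $u_f$ for small smooth $f$. Its Dirichlet-to-Neumann map (DN map) is $f\mapsto\p_\nu u_f|_{\p M}$.

Lassas, Liimatainen, Lin and Salo \cite{LLLS} proved by higher order linearization that the DN map determines $q$ in Euclidean domains when $m=2$, and on transversally anisotropic manifolds when $m\ge3$. On surfaces they recovered $(M,g,q)$ up to gauge. The method was found independently in \cite{FO}; see \cite{FLL} for $m=2$ on conformally transversally anisotropic manifolds and \cite{KU} for partial data. The geometric restrictions have since been removed. After the solution of the smooth anisotropic Calder\'on problem in \cite{OAI}, C\^arstea, Feizmohammadi, Krupchyk and Uhlmann \cite{CFKU} proved uniqueness for Schr\"odinger operators and density of products of solutions on all smooth manifolds. Combined with \cite{LLLS}, this recovers $(M,g,q)$ from the DN map on any open part of the boundary.

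The output can be reduced further. Salo and Tzou \cite{ST} determined $q$ from the flux at one point, in Euclidean domains and on certain known manifolds. In all these results the inputs range over an infinite dimensional space. Point measurements for nonlinearities independent of $x$ are studied in \cite{KLWZ}, and random inputs for \eqref{eq} in \cite{Ran}. For evolution equations, many experiments can be encoded in one input by means of the time variable \cite{CY,HLO}. Here the amplitude will play the role of time. We are not aware of an earlier result in which one line of Dirichlet data determines a general coefficient $q(x)$.

Throughout, $\Gamma\subset\p M$ is a disc, which may be arbitrarily small. We identify $\ol\Gamma$ with the closed unit ball of $\R^{n-1}$ by a fixed smooth embedding, and extend functions on $\Gamma$ by zero. We assume that
\begin{equation}\label{alpha}
\alpha:=(n-1)m-(n+1)\ge0 .
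\end{equation}
This excludes only $n=m=2$. Our first result concerns a known manifold and small smooth data, as in \cite{LLLS}.

\begin{thm}[Uniqueness from one smooth profile]\label{thm1}
Given $(M,g)$, $\Gamma$ and $m$, there is a nonnegative $f\in C_c^\infty(\Gamma)$ with the following property. Let $q_1,q_2\in C^\infty(M)$ be both nonpositive or both nonnegative, with no zeros on $\ol\Gamma$. If the corresponding solutions of \eqref{eq} satisfy
\[
\p_\nu u^{(1)}_{sf}=\p_\nu u^{(2)}_{sf}\ \text{ on }\Gamma\quad\text{for all small }s>0,
\]
then $q_1=q_2$ in $M$.
\end{thm}

The same $f$ works for all pairs $q_1,q_2$. The reason is saturation. Where $q<0$, the effect of boundary data on a small disc stays small, however large the data become. This is the removability of boundary points, due to Gmira and V\'eron \cite{GV}, and it is the source of \eqref{alpha}. The profile is a sum of narrow bumps of very different heights. After analytic continuation to large $s$, the bumps act one after another as linear probes, and each then saturates without disturbing the later ones.

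For the second result the geometry is unknown and the flux is observed at one point. By a \emph{configuration} we mean $(M,g,q,p)$, together with the embedding of $\ol\Gamma$, where
\[
q<0\ \text{ on }\ol\Gamma,\qquad p\in\p M\setminus\ol\Gamma .
\]
There is no sign condition on $q$ elsewhere. Let $L^1_+(\Gamma)$ be the cone of nonnegative integrable functions. For small $f\in L^1_+(\Gamma)$ the solution $u_f$ is defined in Proposition \ref{wp}, and we put $N(f)=\p_\nu u_f(p)$.

\begin{defi}\label{gauge}
Two configurations are \emph{equivalent} if there are a diffeomorphism $J:M_1\to M_2$, with $J|_\Gamma=\Id$ and $J(p_1)=p_2$, and positive $\sigma,c\in C^\infty(M_1)$ such that
\begin{gather*}
J^*g_2=\sigma g_1,\qquad \sigma\,q_2\circ J=c^{m-1}q_1,\\
\Delta_{g_1}c=0,\qquad c|_\Gamma=1,\qquad \sigma^{n-2}c^{-4}\text{ is constant},\qquad (\sigma c^2)(p_1)=1 .
\end{gather*}
\end{defi}

These conditions give $\Delta_{\sigma g_1}w=(\sigma c)^{-1}\Delta_{g_1}(cw)$. Hence $u^{(1)}_f=c\,u^{(2)}_f\circ J$ and $N_1=N_2$ for small data. If $n=2$ then $c=1$, and this is the usual conformal gauge. For $n\ge3$ it is the analogue of the gauge found in \cite{DKN} for data on disjoint sets.

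\begin{thm}[Simultaneous recovery from one profile and one point]\label{thm2}
There is a dense $G_\delta$ set $\mathcal G\subset L^1_+(\Gamma)$, depending only on $n$ and $m$, such that for every $f\in\mathcal G$ the following holds. Two configurations satisfy
\[
N_1(sf)=N_2(sf)\quad\text{for all small }s>0
\]
if and only if they are equivalent.
\end{thm}

\begin{cor}\label{cor}
Let $f\in\mathcal G$ and $N_1(sf)=N_2(sf)$ for small $s>0$.
\begin{itemize}
\item[(1)] If $(M,g)$, the embedding of $\ol\Gamma$ and $p$ are common to both configurations, then $q_1=q_2$.
\item[(2)] If $q_1\equiv-1$, $q_2\equiv-1$ and $(n-2)m\ne n+2$, then $(M_1,g_1)$ and $(M_2,g_2)$ are isometric.
\end{itemize}
\end{cor}

Thus a single current--voltage curve determines the manifold. Both the input and the output are one dimensional, and for a linear equation the curve would contain just one number. Some restriction on $f$ is needed: if a reflection of a Euclidean ball preserves $f$ and $p$, then $q$ and its mirror image give the same curve.

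The proof has two parts. A generic integrable function contains arrays of spikes which imitate a prescribed smooth function when $s$ is very small, and which are saturated and negligible when $s$ is larger. The arrays are placed at the critical scale, as in the homogenization problem of Cioranescu and Murat \cite{CM}. From them we read off the first higher order linearizations of $N$. We then use oscillating boundary data, in the manner of \cite{LeU}, to extract the local DN map of $\Delta_g$ from these linearizations.

We do not know whether the conclusions hold when $q$ vanishes near $\Gamma$ or when $n=m=2$, nor whether $f$ can be smooth in Theorem \ref{thm2}. Both theorems use the linear results of the preprint \cite{CFKU}.

Section \ref{s2} treats the direct problem and states the linear results. Theorem \ref{thm1} is proved in Section \ref{s3}. The two parts of the proof of Theorem \ref{thm2} occupy Sections \ref{s4} and \ref{s5}.

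\section{Preliminaries}\label{s2}

We write $d$ for the distance to $\p M$. Near $\ol\Gamma$ we use boundary normal coordinates $x=(y,t)$, $t=d$. Let $v_f$ be the harmonic extension of $f$, and let $G$ be the Dirichlet inverse of $-\Delta_g$. For a configuration, let $h\in L^1(M)$ be the Poisson kernel with pole $p$, so that $-\p_\nu GF(p)=\int hF\,dV$. Define $\beta>0$ on $\Gamma$ by $\beta\,dy=\p_th\,dS$, and put
\[
\A(f)=\int_\Gamma\beta f\,dy,\quad \B(f)=\int_Mhq\,v_f^m\,dV,\quad \CC(f)=\int_Mq\,v_f^m\,G(hq\,v_f^{m-1})\,dV .
\]
The same letters denote the associated symmetric multilinear forms, extended to complex data. When two configurations are compared, $\delta X$ means $X_1-X_2$.

Fix $\lambda>0$ below the first Dirichlet eigenvalue, and let $P^\lambda f$ solve $(\Delta_g+\lambda)w=0$ with boundary value $f$. In the next two propositions $q$ need only be Lipschitz, with $q<0$ on $\ol\Gamma$.

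\begin{prop}[Well-posedness]\label{wp}
There is $\eps_0>0$, with $\eps_0=\infty$ if $q\le0$, such that \eqref{eq} has a solution $u_f$ for each $f\in L^1_+(\Gamma)$ with $\norm f_{L^1}<\eps_0$. It is increasing in $f$, and
\begin{equation}\label{lip}
0\le u_f\le P^\lambda f,\qquad |u_f-u_{f'}|\le P^\lambda|f-f'| .
\end{equation}
These bounds determine the map $f\mapsto u_f$. The function $N$ is Lipschitz in $L^1$, and for small $\norm f_\infty$,
\begin{equation}\label{taylor}
-N(f)=\A(f)+\B(f)+m\,\CC(f)+O(\norm f_\infty^{3m-2}).
\end{equation}
\end{prop}

\begin{proof}
On $\{q\ge0\}$ we have $P^\lambda f\le C\norm f_{L^1}$. Choose $\eps_0$ so that $mq(P^\lambda f)^{m-1}\le\lambda$. For $f\in C_c^\infty(\Gamma)$, the functions $0$ and $P^\lambda f$ are a subsolution and a supersolution, so a solution lies between them. The difference of two such solutions solves $(\Delta_g+W)w=0$ with $W\le\lambda$. The maximum principle gives uniqueness, monotonicity and \eqref{lip}.

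By \eqref{lip} the map extends continuously to $L^1_+$, and $N$ is Lipschitz. The identity $u_f=v_f+G(qu_f^m)$, which expresses the boundary condition, extends to bounded $f$ by dominated convergence and then to all $f$ by monotone convergence. Iterating it gives \eqref{taylor}.
\end{proof}

For $0<r<1$ put
\[
E(r)=\begin{cases}r^{-\alpha},&\alpha>0,\\ \log(1/r),&\alpha=0,\end{cases}\qquad \cp(r)=E(r)^{-1/(m-1)} .
\]
The next estimate is a quantitative form of the removability theorem of \cite{GV}. We use the test function method of \cite{BP}.

\begin{prop}[Saturation]\label{sat}
Fix $\rho_0>0$. Let $f,R\in C_c^\infty(\Gamma)$ be nonnegative with $\norm{f+R}_{L^1}<\eps_0$, and let $R$ be supported in $\{|y-z|\le r\}$, where $z\in\Gamma$ and $r\le r_0$. Then
\[
0\le u_{f+R}-u_f\le C\cp(r)\,d\qquad\text{where }\dist(x,z)\ge\rho_0 .
\]
The constants $C,r_0$ depend only on the geometry, $m$, $\rho_0$, a Lipschitz bound for $q$, and a negative upper bound for $q|_{\ol\Gamma}$. In particular $|N(f+R)-N(f)|\le C\cp(r)$.
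\end{prop}

\begin{proof}
The function $w=u_{f+R}-u_f\ge0$ satisfies $(\Delta_g+\lambda)w\ge c_0w^m1_O$, where $O$ is a fixed neighborhood of $\ol\Gamma$ and $c_0>0$. Let $(\Delta_g+\lambda)\phi=-1$ and $\phi|_{\p M}=0$, so that $\phi\asymp d$. Put $\rho=|x-z|$, $m'=m/(m-1)$ and $\zeta=\theta(\rho)^{2m'}$. Here $0\le\theta\le1$, $\theta=0$ for $\rho\le r$, and $\theta=1$ for $\rho\ge\sqrt r$. Since $\zeta w=\phi=0$ on $\p M$, Green's formula gives
\[
c_0\int_Ow^m\zeta\phi+\int_Mw\zeta\le\int_Mw\,[\Delta_g,\zeta]\phi .
\]
In boundary normal coordinates $\langle d\phi,d\rho\rangle=O(t/\rho)$. Therefore
\[
|[\Delta_g,\zeta]\phi|\le C\zeta^{1/m}\phi\,\Theta,\qquad \Theta=|\theta''|+|\theta'|^2+|\theta'|/\rho,
\]
and Young's inequality yields $\int w\zeta\le C\int\Theta^{m'}\rho^n\,d\rho$.

If $\alpha>0$, let $\theta$ increase from $0$ to $1$ on $[r,2r]$. If $\alpha=0$, let $\theta$ be a fixed function of $\log\rho/\log r$, so that $\Theta\le C\rho^{-2}/|\log r|$. Since $n+1-2m'=\alpha/(m-1)$, in both cases $\int w\zeta\le C\cp(r)$. Away from $z$, the function $w$ is a nonnegative subsolution of $\Delta_g+\lambda$ which vanishes on the boundary. The local maximum estimate and a barrier finish the proof.
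\end{proof}

We use three results on linear equations. Below, $\Gamma'$ is a nonempty open part of the boundary.

\smallskip\noindent
{\bf (L1)} \cite[Theorem 1.1]{CFKU}. Let $n\ge3$ and $V_j\in C^\infty(M_j)$. Suppose that the operators $-\Delta_{g_j}+V_j$ have the same Cauchy data $(f,\p_\nu u\,dS|_{\Gamma'})$, $f\in C_c^\infty(\Gamma')$. Then there are a diffeomorphism $J:M_1\to M_2$ fixing $\Gamma'$ pointwise and a smooth $c>0$, with $c=1$ and $\p_\nu c=0$ on $\Gamma'$, such that
\[
J^*g_2=c^{\frac4{n-2}}g_1,\qquad V_2\circ J=c^{-\frac{n+2}{n-2}}(-\Delta_{g_1}+V_1)c .
\]

\smallskip\noindent
{\bf (L2)} \cite{LU}. If $n=2$ and $V_j=0$, the same hypothesis gives a conformal diffeomorphism fixing $\Gamma'$ pointwise.

\smallskip\noindent
{\bf (L3)} \cite[Theorem 2.1(iii)]{CFKU}. Let $n\ge2$, let $U$ be a coordinate neighborhood of an interior point $x_0$, and let $W\subset U$ be one side of a smooth hypersurface through $x_0$. Let $V_1,V_2\in L^\infty(U)$, and let $F\in L^2(U)$ vanish in $W$. Let $G_1$ be the kernel of a Dirichlet inverse of $-\Delta_g+V_1$ on a larger manifold. Suppose that off the diagonal in $(W\times U)\cup(U\times W)$ there is $H\in L^2_{\rm loc}$, vanishing for $x'\in W$, with
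\[
(-\Delta_g+V_1)_xH(x,x')=0,\qquad(-\Delta_g+V_2)_{x'}H(x,x')=F(x')G_1(x,x').
\]
Then $F=0$ near $x_0$.

\smallskip
The last result is local. In \cite[Section 2]{CFKU} the larger manifold serves to provide a two-sided Green kernel whose operator is bounded from $H^{-1}$ to $H_0^1$. Every nonnegative potential that is locally bounded in the interior provides such a kernel.

Let $V\ge0$ be locally bounded on $M^\circ\cup\Gamma'$. For $\psi\in C_c^\infty(\Gamma')$ there is a unique $w\in C(M)$ with $\Delta_gw=Vw$ and $w|_{\p M}=\psi$. It is the limit of the solutions for $\min(V,k)$, and $|w|\le v_{|\psi|}$. We obtain a symmetric operator $\Lambda_V\psi=\p_\nu w|_{\Gamma'}$. If $\psi_k\to0$ boundedly and almost everywhere, then local $W^{2,a}$ estimates with $a>n$, applied to the difference of the solutions, give
\begin{equation}\label{cpt}
(\Lambda_{V_1}-\Lambda_{V_2})\psi_k\to0\quad\text{locally uniformly on }\Gamma' .
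\end{equation}

\begin{prop}\label{lin}
Let $F$ and $V_1,V_2\ge0$ be locally bounded on $M^\circ\cup\Gamma'$.
\begin{itemize}
\item[(a)] If $F\in L^1(M)$ and $\int Fv_fv_{f'}\,dV=0$ for all $f,f'\in C_c^\infty(\Gamma')$, then $F=0$.
\item[(b)] If $\Lambda_{V_1}=\Lambda_{V_2}$, then $V_1=V_2$.
\end{itemize}
\end{prop}

\begin{proof}
Enlarge $M$ smoothly by a cap attached along a compact part of $\Gamma'$, and extend $F$ and $V_j$ by zero. In (a), take $V_1=V_2=0$ and let $H$ be the kernel of $G_1FG_1$. In (b), take $F=V_2-V_1$ and $H=G_1-G_2$.

In both cases $H=0$ when both variables are in the cap. In (a) this is the hypothesis. In (b), take the solution for $V_1$ with a source in the cap, and replace it in $M$ by the solution for $V_2$ with the same boundary values. The Cauchy data match, so the result is the solution for $V_2$ with the same source.

Let $O$ be the component containing the cap of the complement of $\supp F$ in the interior of the enlarged manifold. Unique continuation in each variable gives $H=0$ on $O\times O$. If $F\ne0$, some ball $W\subset O$ touches $\supp F$ at an interior point. Apply (L3) there to the function equal to $H$ for $x\in W$ and to zero for $x'\in W$. This gives a contradiction.
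\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{s3}

\begin{proof}[Proof of Theorem \ref{thm1}]
We construct $f$ by induction over compact families of coefficients.

\step{Step 1. Large amplitudes.}
The function $u_{sf}/s$ solves $\Delta_gu+\mu qu^m=0$ with $\mu=s^{m-1}$ and boundary value $f$. It is analytic in $\mu$ near zero. Thus the hypothesis is unchanged if both $q_j$ change sign, and we may assume $q_j\le0$. Then $u_{sf}$ exists for all $s\ge0$ and the linearized operator is invertible. By the implicit function theorem $u_{sf}$ is real analytic in $s$, so the hypothesis extends to all $s>0$.

Say that $f$ \emph{separates} a set of pairs $(q_1,q_2)$ if for each pair there is $s>0$ for which the Neumann data of $u^{(j)}_{sf}$ differ on $\Gamma$. Let $\K_a$, $a\in\mathbb N$, consist of the pairs with
\[
q_j\le0,\qquad\norm{q_j}_{\rm Lip}\le a,\qquad q_j|_{\ol\Gamma}\le-1/a,\qquad\norm{q_1-q_2}_\infty\ge1/a .
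\]
It is compact in the uniform norm. We need an $f$ which separates every $\K_a$.

\step{Step 2. Uniform bounds.}
Fix $\K=\K_a$. The Keller--Osserman estimate \cite{Kel,Oss} near $\ol\Gamma$, and the maximum principle elsewhere, bound $u_f$ locally in $M\setminus\ol\Gamma$, independently of $f\ge0$. The bound also holds near any point of $\Gamma$ around which the data stay bounded.

Let $q,q'$ be coefficients occurring in $\K$, let $u$ and $u'$ be their solutions with the same data, and let $\eps>0$. The function $\bar u=(1+\eps)u+\eps G1$ satisfies
\[
\Delta_g\bar u+q'\bar u^m\le(1+\eps)u^m\big(|q|-(1+\eps)|q'|\big)-\eps .
\]
This is negative if $\norm{q-q'}_\infty$ is small, since the bracket is negative near $\ol\Gamma$ and $u$ is bounded elsewhere. Hence
\begin{equation}\label{equi}
u'\le(1+\eps)u+\eps G1,
\end{equation}
and symmetrically. The required smallness does not depend on the data.

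\step{Step 3. Separating a compact family.}
Let $0\le F\in C_c^\infty(\Gamma)$, $F\ne0$, and let $\Gamma'\Subset\Gamma\setminus\supp F$ be a disc. Choose distinct points $y_1,y_2,\dots$ dense in $\Gamma'$. For each $k$, choose disjoint discs in $\Gamma'$ of radius $r_k$ about $y_1,\dots,y_k$, with $r_k\to0$. Let $b_i=b_i^k\ge0$ be smooth and supported in the $i$th disc, with $\int b_i\,dS=1$. We claim that, for some $k$, the function
\begin{equation}\label{probe}
F+\eps b_1+\dots+\eps^kb_k
\end{equation}
separates $\K$ for all small $\eps>0$.

Suppose not. For each $k$ there are then pairs which are not separated, along a sequence $\eps\to0$. We may assume that they converge to $(q_1^k,q_2^k)\in\K$. For the coefficient $q_j^k$ put
\[
U^k_{j,i}(s)=\lim_{\tau\to\infty}u_{\tau(F+b_1+\dots+b_{i-1})+sb_i},\qquad 1\le i\le k .
\]
Multiply \eqref{probe} by $s\eps^{-i}$, $s>0$, and let $\eps\to0$. By monotonicity, \eqref{lip} and \eqref{equi}, the solutions tend to $U^k_{j,i}(s)$. By Step 2 and elliptic estimates, the convergence is $C^1$ up to $\Gamma'$ outside the first $i-1$ discs. Therefore
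\[
\p_\nu U^k_{1,i}(s)=\p_\nu U^k_{2,i}(s)
\]
there, for $s>0$ and by continuity for $s=0$.

The difference quotients of $U^k_{j,i}$ at $s=0$ lie between $0$ and $v_{b_i}$. They converge to the solution with boundary value $b_i$ for the potential $V^k_{j,i}=m|q_j^k|\,U^k_{j,i}(0)^{m-1}$. By symmetry of the DN maps,
\begin{equation}\label{pairing}
\int b_i\,\big(\Lambda_{V^k_{1,i}}-\Lambda_{V^k_{2,i}}\big)\psi\,dS=0
\end{equation}
for every $\psi\in C_c^\infty(\Gamma')$ supported outside the first $i$ discs.

Now let $k\to\infty$ along a subsequence for which $(q_1^k,q_2^k)\to(q_1,q_2)\in\K$. Put $U_j=\lim_{\tau\to\infty}u^{(j)}_{\tau F}$ and $V_j=m|q_j|U_j^{m-1}$. For fixed $i$, Proposition \ref{sat} and \eqref{equi} show that $V^k_{j,i}\to V_j$ locally uniformly in $(M^\circ\cup\Gamma')\setminus\{y_1,\dots,y_{i-1}\}$. The solutions with boundary value $\psi$ are dominated by $v_{|\psi|}$, so they converge to the solution for $V_j$, in $C^1$ near $y_i$. Hence \eqref{pairing} gives
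\[
(\Lambda_{V_1}-\Lambda_{V_2})\psi(y_i)=0
\]
whenever $\psi$ vanishes near $y_1,\dots,y_i$. By \eqref{cpt} this holds for all $\psi$. Since the $y_i$ are dense, $\Lambda_{V_1}=\Lambda_{V_2}$, and $V_1=V_2=:V$ by Proposition \ref{lin}(b).

Both $U_j$ solve $\Delta_gU=(V/m)U$. The case $i=1$, $s=0$ shows that they have the same Cauchy data on $\Gamma'$. Thus $U_1=U_2>0$ in $M^\circ$, and then $q_1=q_2$. This contradicts the definition of $\K$ and proves the claim.

\step{Step 4. Conclusion.}
Choose discs $\Gamma_0,\Gamma_1,\dots$ with disjoint closures in a compact subset of $\Gamma$, and a nonzero $F_0\ge0$ in $C_c^\infty(\Gamma_0)$. Given $F_{a-1}$, Step 3 provides $F_a$ separating $\K_a$, with $F_a-F_{a-1}$ nonnegative, supported in $\Gamma_a$, and arbitrarily small in $C^{a+3}$. Since $\K_a$ is compact, all nonnegative functions in a closed $C^3$ neighborhood of $F_a$ also separate it. We choose the increments so small that $F_a$ converges in $C^\infty$ to a function $f$ in all these neighborhoods.
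\end{proof}

\section{Higher order linearizations from one profile}\label{s4}

This section proves the first half of Theorem \ref{thm2}.

\begin{prop}\label{forms}
There is a dense $G_\delta$ set $\mathcal G\subset L^1_+(\Gamma)$, depending only on $n$ and $m$, with the following property. If $f\in\mathcal G$ and two configurations satisfy $N_1(sf)=N_2(sf)$ for small $s>0$, then $\A_1=\A_2$ and $\B_1=\B_2$ on $C_c^\infty(\Gamma)$. If $m=2$, then also $\CC_1=\CC_2$.
\end{prop}

Fix $b\ge0$ in $C_c^\infty(\{|y|<1\})$ with integral one, and let $b_r(y)=r^{1-n}b(y/r)$. For $0\le\varphi\in C_c^\infty(\Gamma)$, $0<\eta<1$ and small $\ell>0$, define
\begin{equation}\label{array}
\varphi_{\eta,\ell}(y)=\sum_{z\in\ell\mathbb Z^{n-1}}\ell^{n-1}\varphi(z)\,b_r(y-z),\qquad\text{where }\cp(r)=\eta\ell^{n-1}.
\end{equation}
As $\ell\to0$ we have $r/\ell\to0$, and also $\log\ell/\log r\to0$ if $\alpha=0$. There are $O(\ell^{1-n})$ bumps. Adding them one at a time in Proposition \ref{sat} gives
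\begin{equation}\label{invis}
|N(F+s\varphi_{\eta,\ell})-N(F)|\le C\eta
\end{equation}
for smooth $F\ge0$ and $s\ge0$, as long as the data have $L^1$ norm below $\eps_0$. So the array is almost invisible at fixed amplitude. The linearizations, on the other hand, see it as $\varphi$ together with local corrections.

\begin{lem}\label{hom}
For each configuration there are smooth functions $\kappa,\kappa'$ on $\ol\Gamma$ such that, for $F\in C_c^\infty(\Gamma)$ and $\ell\to0$,
\begin{align}
\A(F+\varphi_{\eta,\ell})&=\A(F+\varphi)+o(1),\label{hA}\\
\B(F+\varphi_{\eta,\ell})&=\B(F+\varphi)+\eta^{1-m}\A(\kappa\varphi^m)+o(1),\label{hB}
\end{align}
and, if $m=2$,
\begin{equation}\label{hC}
\CC(F+\varphi_{\eta,\ell})=\CC(F+\varphi)+\eta^{-1}\B(F+\varphi,\kappa\varphi^2)+\eta^{-2}\A(\kappa'\varphi^3)+o(1).
\end{equation}
Here $o(1)$ denotes a quantity bounded by $C\omega(\ell)$ for $\ell\le1/C$. The constant $C$ depends only on the configuration. The function $\omega$ tends to zero and depends only on $n,m,\eta,\varphi$ and a bound for $\norm F_\infty$.
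\end{lem}

We prove the lemma after using it.

\begin{proof}[Proof of Proposition \ref{forms}]
All the choices in the first step are independent of the configurations.

\step{Step 1. The set $\mathcal G$.}
Let $F_0,\varphi\in C_c^\infty(\Gamma)$ be nonnegative, let $0<\eps<1$, and put $\theta=\eps^{m+2}$. We define
\[
F_i=F_{i-1}+\eps\varphi_{\eta_i,\ell_i},\qquad1\le i\le m+1,
\]
recursively. Given $F_i$, where $0\le i\le m+1$, choose $s_i>0$ and then $\eta_{i+1}>0$ with
\begin{equation}\label{choice}
s_i(1+\norm{F_i}_\infty)^{3m}\le\theta,\qquad\eta_{i+1}\le\theta\min_{l\le i}s_l^{2m-1}.
\end{equation}
If $i\le m$, choose $\ell_{i+1}\le\eps$ so small that $\omega(\ell_{i+1})\le\theta$ in Lemma \ref{hom}, for $\eta_{i+1}$, the function $\eps\varphi$, and the bound $\norm{F_i}_\infty+(m+1)\norm\varphi_\infty$.

Let $\mathcal O(F_0,\varphi,\eps)$ be the open ball in $L^1_+(\Gamma)$ with center $F_{m+1}$ and radius $\eta_{m+2}$. Let $\mathcal D$ be a countable uniformly dense set of nonnegative functions in $C_c^\infty(\Gamma)$, and put
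\[
\mathcal G=\bigcap_{\varphi\in\mathcal D}\ \bigcap_{k\ge1}\ \bigcup_{F_0,\ \eps<1/k}\mathcal O(F_0,\varphi,\eps).
\]
Each union is dense, because $\norm{F_{m+1}-F_0}_{L^1}\le C_\varphi\eps$. Thus $\mathcal G$ is a dense $G_\delta$ set.

\step{Step 2. The forms nearly agree at each $F_i$.}
Fix $f\in\mathcal G$, two configurations as in the statement, and $\varphi\in\mathcal D$. Then $f\in\mathcal O(F_0,\varphi,\eps)$ for arbitrarily small $\eps$, with $F_0$ depending on $\eps$. The constants below do not depend on $\eps$ or $F_0$.

By the Lipschitz continuity of $N$ and \eqref{invis}, for $0<s\le3s_i$ we have
\[
|\delta N(sF_i)|\le|\delta N(sf)|+C\sum_{l>i}\eta_l\le C\theta s_i^{2m-1}.
\]
Use \eqref{taylor} at $s=s_i,2s_i,3s_i$ and solve for the three coefficients. By \eqref{choice},
\begin{equation}\label{small}
|\delta\A(F_i)|+|\delta\B(F_i)|+|\delta\CC(F_i)|\le C\theta,\qquad0\le i\le m+1 .
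\end{equation}
Subtracting the cases $i=0,1$ and using \eqref{hA} gives $\eps\,\delta\A(\varphi)=O(\theta)$. Letting $\eps\to0$ and varying $\varphi$, we get $\A_1=\A_2=:\A$.

\step{Step 3. The form $\B$.}
By \eqref{hB} and \eqref{small} with $i=1$,
\[
|\A(\varphi^m\delta\kappa)|\le C\eta_1^{m-1}\eps^{-m}(1+\norm{F_0}_\infty)^m\le C\eps .
\]
Hence $\kappa_1=\kappa_2$, since $\beta>0$. The correction in \eqref{hB} therefore cancels in $\delta\B$. We apply \eqref{hB} to remove the arrays in $F_i$ successively, starting with the last one. This gives
\[
\delta\B(F_0+i\eps\varphi)=\delta\B(F_i)+O(\theta)=O(\theta),\qquad0\le i\le m .
\]
The $m$th finite difference of the left side in $i$ equals $m!\,\eps^m\delta\B(\varphi)$. Thus $\delta\B(\varphi)=0$. By density and polarization, $\B_1=\B_2$.

\step{Step 4. The form $\CC$.}
Let $m=2$. The term containing $\eta^{-1}$ in \eqref{hC} now cancels in $\delta\CC$. As before,
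\[
|\A(\varphi^3\delta\kappa')|\le C\eta_1^2\eps^{-3}(1+\norm{F_0}_\infty)^3\le C\eps,
\]
so the last correction cancels too. Hence $\delta\CC(F_0+i\eps\varphi)=O(\eps^4)$ for $0\le i\le3$. The third finite difference gives $\delta\CC(\varphi)=0$, and so $\CC_1=\CC_2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{hom}]
Formula \eqref{hA} is a Riemann sum estimate. For the others we use the standard bounds for Poisson and Green kernels (see \cite{GW}), and their leading terms, obtained by freezing the coefficients. The Poisson kernel with respect to $dy'$ satisfies
\begin{gather*}
|\nabla_{y'}^kP(x,y')|\le Cd(x)\dist(x,y')^{-n-k},\qquad k=0,1,\\
P(x,y')=P_{y'}(x-y')+O(|x-y'|^{3/2-n}),
\end{gather*}
where $P_z$ is the half space Poisson kernel of the constant metric $g(z)$.

\step{Step 1. One bump.}
Let $v_z$ be the harmonic extension of $b_r(\cdot-z)$. Put $D_z=\{|x-z|<\ell/2\}$ and $\rho=|x-z|+r$. In $D_z$,
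\begin{equation}\label{vz}
v_z(x)=r^{1-n}Y_z\big((x-z)/r\big)+O(\rho^{3/2-n}),\qquad Y_z=P_z*b .
\end{equation}
Here $0\le Y_z(X)\le C(1+|X|)^{1-n}$, and $Y_z=P_z+O(|X|^{-n})$ at infinity. It follows that
\begin{equation}\label{one}
\int_{D_z}t\,v_z^m\,dV=|g(z)|^{1/2}E(r)\big(I(z)+o(1)\big).
\end{equation}
If $\alpha>0$, then $I(z)=\int_{X_n>0}X_nY_z^m\,dX$. If $\alpha=0$, then $I(z)$ is the integral of $X_nP_z^m$ over the upper unit hemisphere. The relative error is $O(\ell^{1/2}+(r/\ell)^\alpha)$ in the first case and $O(\ell^{1/2}+\log\ell/\log r)$ in the second. Put $\kappa=qI$.

\step{Step 2. Proof of \eqref{hB}.}
Write the harmonic extension of $F+\varphi_{\eta,\ell}$ as $v=v^\flat+v^\sharp$, where
\[
v^\sharp=\sum_z\ell^{n-1}\varphi(z)\,v_z1_{D_z}.
\]
Summing the bound for $P$ over the lattice gives $|v^\flat|\le C(\norm F_\infty+\norm\varphi_\infty)$. The bound for $\nabla P$ gives $|v^\flat-v_{F+\varphi}|\le C\norm\varphi_{C^1}\ell/d$ for $d\ge\ell$. Thus $v^\flat-v_{F+\varphi}=o(1)$ in every $L^a$, $a<\infty$.

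The sets $D_z$ are disjoint, and $\ell^{(n-1)(m-1)}E(r)=\eta^{1-m}$. Hence \eqref{one} gives, for $\psi$ H\"older continuous near $\ol\Gamma$,
\begin{equation}\label{defect}
\int_M\psi\,tq\,(v^\sharp)^m\,dV=\eta^{1-m}\int_\Gamma\psi\kappa\varphi^m\,dS+o(1)\norm\psi_{C^{1/2}} .
\end{equation}
Since $v^\sharp$ is supported in $\{t\le\ell\}$, H\"older's inequality shows that
\begin{equation}\label{cross}
\int_Mt\,(v^\sharp)^i\,dV=o(1),\qquad1\le i<m .
\end{equation}
Expand $v^m$, recall that $h\in L^a$ for $a<n/(n-1)$, and take $\psi=h/t$ in \eqref{defect}. This proves \eqref{hB}.

\step{Step 3. Reduction of \eqref{hC} to one bump.}
Now $m=2$, so $n\ge3$, $\alpha=n-3$ and $\ell^{n-1}E(r)=1/\eta$. Put $w=G(hqv_{F+\varphi})$. By elliptic estimates, $G(hqv^\flat)-w=o(1)$ in $L^1(M)$ and in $C^1$ near $\ol\Gamma$. Green's formula gives $\int_\Gamma\psi\,\p_tw\,dS=\B(F+\varphi,\psi)$. Using \eqref{defect} with $w/t$, and \eqref{cross}, we obtain
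\[
\int_Mqv^2G(hqv^\flat)\,dV=\CC(F+\varphi)+\eta^{-1}\B(F+\varphi,\kappa\varphi^2)+o(1).
\]

It remains to treat $Z=G(hqv^\sharp)$. Put $Z_z=G(hqv_z1_{D_z})$. We have $|hqv_z|\le C\rho^{2-n}$ in $D_z$, and
\[
G(x,x')\le Cd(x)\dist(x,x')^{-n}\min\{\dist(x,x'),d(x')\}.
\]
These bounds give $|Z_z|\le CE(r)d$ everywhere, and $|Z_z|\le C\ell^3d\,\dist(x,z)^{-n}$ outside $D_z$. Summing over the lattice, we find
\[
Z=\sum_z\ell^{n-1}\varphi(z)Z_z1_{D_z}+O(\ell^2\norm\varphi_\infty d),\qquad|Z|\le C\eta^{-1}\norm\varphi_\infty d .
\]
By \eqref{one} and \eqref{cross}, it follows that
\[
\int_Mqv^2Z\,dV=\sum_z\ell^{3(n-1)}\varphi(z)^3\int_{D_z}qv_z^2Z_z\,dV+o(1).
\]
So \eqref{hC} holds with $\kappa'=I'/\beta$, once we find a smooth function $I'$ such that
\begin{equation}\label{two}
\int_{D_z}qv_z^2Z_z\,dV=E(r)^2\big(I'(z)+o(1)\big).
\end{equation}

\step{Step 4. Proof of \eqref{two}.}
Let $n\ge4$ and $\rho'=|x'-z|+r$. On $D_z\times D_z$ we have $G=G_z+O((\rho+\rho')^{1/2}|x-x'|^{2-n})$, where $G_z$ is the half space Green kernel of $g(z)$. Insert this and \eqref{vz}, and freeze $q$, $h/t$ and $dV$ at $z$. The error is at most
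\[
C\iint_{D_z\times D_z}(\rho+\rho')^{1/2}\rho^{2-2n}|x-x'|^{2-n}(\rho')^{2-n}\,dx\,dx'\le C\ell^{1/2}r^{6-2n}.
\]
After scaling, the main term is $r^{6-2n}=E(r)^2$ times a smooth multiple of
\[
\iint_{|X|,|X'|<\ell/2r}Y_z(X)^2\,G_z(X,X')\,X_n'Y_z(X')\,dX\,dX' .
\]
Since $G_z\le CX_n|X-X'|^{1-n}$, the integrand is bounded by $C$ times a fixed integrable function. This proves \eqref{two}.

Let $n=3$ and $x\in D_z$. The region $|x'-z|<4\rho$ contributes $O(t)$ to $Z_z(x)$. In the remaining region, Taylor's formula gives
\[
G(x,x')=t\big(|g(z)|^{-1/2}P(x',z)+O(\rho|x'-z|^{-3})\big).
\]
With \eqref{vz} this yields
\[
Z_z(x)=t\big((qI\,\p_th)(z)\log(\ell/\rho)+O(1)\big).
\]
The integral in \eqref{two} is therefore a smooth multiple of
\[
\int_r^\ell\log(\ell/\rho)\,\frac{d\rho}\rho=\frac12\log^2(\ell/r),
\]
up to an error $O(E(r))$. Since $\log(\ell/r)/E(r)\to1$, we again obtain \eqref{two}.
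\end{proof}

\section{Simultaneous recovery of the manifold and the coefficient}\label{s5}

By Proposition \ref{forms} and the remark after Definition \ref{gauge}, Theorem \ref{thm2} is a consequence of the following result.

\begin{prop}\label{rec}
Suppose that two configurations have the same forms $\A$ and $\B$ on $C_c^\infty(\Gamma)$, and the same form $\CC$ if $m=2$. Then they are equivalent.
\end{prop}

\begin{proof}
Let $\Lambda_jf=\p_\nu v^{(j)}_f|_\Gamma$. The main task is to find smooth functions $\omega>0$ and $b_0$ on $\Gamma$ such that
\begin{equation}\label{DN}
g_2=\omega^2g_1\ \text{ on }T\Gamma,\qquad\Lambda_1=\omega\Lambda_2+b_0\ \text{ on }C_c^\infty(\Gamma).
\end{equation}
These functions are unique, so we may work near a given point of $\Gamma$. Note that $\beta_1=\beta_2=:\beta$.

\step{Step 1. Oscillating data, and \eqref{DN} for $m\ge3$.}
Let $f_\xi=\chi(y)e^{i\tau y\cdot\xi}$, with $\chi\in C_c^\infty(\Gamma)$ real, $\xi\ne0$ and $\tau\to\infty$. Write $a=|\xi|_{g(y,0)}$ and $T=\tau t$. The harmonic extension $v_\xi$ is $O(\tau^{-\infty})$ away from $\supp\chi$, and has the usual boundary layer expansion
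\begin{equation}\label{layer}
v_\xi\sim e^{i\tau y\cdot\xi-aT}\big(\chi+\tau^{-1}A_1(y,T)+\cdots\big).
\end{equation}
The coefficients are polynomials in $T$. They are found recursively with the operator $S_a$, where $\pi=S_aR$ is the polynomial solution of
\[
-\pi''+2a\pi'=R,\qquad\pi(0)=0 .
\]
The polynomial $S_aT^j$ has positive coefficients, which are multiples of negative powers of $a$. Its most singular term as $a\to0$ is $j!(2a)^{-j-1}T$.

If $\Theta\in L^1(M)$ equals $\Theta_k(y)t^k+O(t^{k+1})$ near $\supp\chi$, then
\[
\int_M\Theta\,v_\xi v_{-\xi}\,dV=k!\,\tau^{-k-1}\int_\Gamma\Theta_k\chi^2(2a)^{-k-1}\,dS+O(\tau^{-k-2}).
\]
Let $f_0=1$ near $\supp\chi$, and take $\Theta=hqv_{f_0}^{m-2}$. Since $\chi$ is arbitrary, $\B_1=\B_2$ shows that $\beta q/a^2$ is the same for both configurations. This gives the first part of \eqref{DN}, with $\omega^2=q_1/q_2$.

Let $m\ge3$, and take $\Theta=hqv_{f_0}^{m-3}v_f$ with $f=0$ near $\supp\chi$. We find that $\beta q\,\Lambda f/a^3$ agrees outside $\supp f$. Hence $\Lambda_1-\omega\Lambda_2$ is a local operator. It is also a pseudodifferential operator of order zero, because the principal symbols cancel. It is therefore multiplication by a smooth function, which proves \eqref{DN}.

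\step{Step 2. A normal form for $m=2$.}
In Steps 2--4 we have $m=2$ and $n\ge3$. As in \cite{LLS}, choose metrics conformal to $g_j$ which agree on $T\Gamma$, and whose determinants in boundary normal coordinates are independent of $t$ to infinite order. This can be done order by order, followed by Borel's lemma, since a factor $1+\phi(y)t^k$ changes the logarithm of the determinant by $(n-1)\phi t^k+O(t^{k+1})$. In these steps $(y,t)$ and $a$ refer to the new metrics.

Substitute $u=c_*\tilde u$, where $c_*|_{t=0}=1$ and $c_*$ is chosen to remove the term $\p_t\tilde u$. After multiplication by a positive function $\mu$, each equation becomes $L\tilde u+Q\tilde u^2=0$, with
\[
L=\p_t^2+\gamma^{il}\p_{y_i}\p_{y_l}+b^i\p_{y_i}+V,\qquad Q_0:=Q|_{t=0}\ne0 .
\]
We write $v_f$ for $v_f/c_*$, and define $H$ and $w_f$ near $\Gamma$ by
\[
\mu H\,dy\,dt=h\,dV_g,\qquad\mu w_f\,dy\,dt=G(hqc_*v_f)\,dV_g .
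\]
With $L^*$ the transpose for $dy\,dt$, we have
\[
Lv_f=0,\qquad L^*H=0,\qquad L^*w_f=-HQv_f .
\]
At $t=0$ we have $H=w_f=0$, $\p_tH=\beta$ and $\int f'\,\p_tw_f\,dy=\B(f,f')$. Thus $H$ and $w_f$ have the same Cauchy data in both configurations. Near $\Gamma$, the integrands of $\B(f_1,f_2)$ and $3\,\CC(f_1,f_2,f_3)$ are
\[
HQv_{f_1}v_{f_2}\,dy\,dt\qquad\text{and}\qquad\sum_{\rm cyclic}Qv_{f_1}v_{f_2}w_{f_3}\,dy\,dt .
\]
For oscillating data the rest of $M$ contributes $O(\tau^{-\infty})$. The function $w_\xi$ has an expansion like \eqref{layer}, with leading amplitude $\tau^{-3}\chi\varpi_\xi$, where
\[
\varpi_\xi=\beta Q_0S_aT=\beta Q_0\Big(\frac{T^2}{4a}+\frac T{4a^2}\Big).
\]

\step{Step 3. The Taylor series of $L$ and $Q$ agree.}
Suppose, for some $k\ge1$, that up to higher powers of $t$,
\[
\delta\gamma=\dot\gamma t^k,\qquad\delta b=\dot b\,t^{k-1},\qquad\delta V=\dot Vt^{k-2},\qquad\delta Q=\dot Qt^k,
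\]
where $\dot V=0$ if $k=1$. For $k=1$ this holds by Step 1. We show that the dotted coefficients vanish. The determinant condition makes $\dot\gamma$ trace free. The equation for $H$ gives $\delta H=\dot Ht^{k+1}+O(t^{k+2})$, with $k(k+1)\dot H=-\beta\dot V$.

The amplitudes of the two functions $v_\xi$ first differ by $\tau^{-k}\chi\pi_\xi$, where
\[
\pi_\xi=S_a\big(-\dot\gamma(\xi,\xi)T^k+i(\dot b\cdot\xi)T^{k-1}+\dot VT^{k-2}\big).
\]
The leading term of $\delta\B(f_\xi,f_{-\xi})=0$ gives, at each $y$,
\begin{equation}\label{symB}
\int_0^\infty\big[(\beta\dot Q+\dot HQ_0)T^{k+1}+\beta Q_0T(\pi_\xi+\pi_{-\xi})\big]e^{-2aT}\,dT=0 .
\end{equation}
Hence $\dot\gamma(\xi,\xi)$ is constant on $\{a=1\}$. Being trace free, $\dot\gamma$ vanishes.

The amplitudes of $w_\xi$ first differ by $\tau^{-k-3}\chi\dot\varpi_\xi$. Here $\dot\varpi_\xi$ is a linear combination of $i\dot b\cdot\xi$, $\dot V$ and $\dot Q$, whose coefficients are real polynomials in $T$ and $1/a$. Take noncollinear $\xi_1,\xi_2,\xi_3$ with sum zero, and write $a_i,\pi_i,\varpi_i,\dot\varpi_i$ for the corresponding quantities. The leading term of $\delta\CC(f_{\xi_1},f_{\xi_2},f_{\xi_3})=0$ gives
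\begin{equation}\label{symC}
\sum_{\rm cyclic}\int_0^\infty\big[(\dot QT^k+Q_0\pi_1+Q_0\pi_2)\varpi_3+Q_0\dot\varpi_3\big]e^{-(a_1+a_2+a_3)T}\,dT=0 .
\end{equation}

The real part of \eqref{symC} is a rational function of $(a_1,a_2,a_3)$. It vanishes for the sides of every triangle, and hence identically. The imaginary part is linear in the triple $(\dot b\cdot\xi_i)$, with rational coefficients. Suppose that $\dot b\ne0$. As the triangle is rotated, this triple spans the plane of triples with sum zero. So the imaginary part also vanishes identically when the triple is replaced by $(1,1,-2)$.

Set $a_3=1$ and expand these rational functions in Laurent series at $a_1=a_2=0$. Monomials with both exponents negative come only from $Q_0(\pi_1\varpi_2+\pi_2\varpi_1)$. For $\pi_i=S_{a_i}T^j$, those of lowest total degree add up to a nonzero multiple of
\[
\beta Q_0^2\big(a_1^{-j-1}a_2^{-2}+a_1^{-2}a_2^{-j-1}\big).
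\]
With $j=k-1$, the imaginary part gives a contradiction, so $\dot b=0$. If $k\ge2$, the real part with $j=k-2$ gives $\dot V=0$. Then $\dot H=0$, and \eqref{symB} gives $\dot Q=0$. By induction, the coefficients of $\delta L$, and also $\delta Q$ and $\delta H$, vanish to infinite order at $t=0$.

\step{Step 4. Proof of \eqref{DN} for $m=2$.}
Fix $f\in C_c^\infty(\Gamma)$, and write $\delta v_f=e(y)t+O(t^2)$. Since $\delta w_f$ has zero Cauchy data, its equation gives $\delta w_f=-\beta Q_0e\,t^4/12+O(t^5)$. By Step 3 the expansions of $v_{\pm\xi}$ and $w_{\pm\xi}$ agree to all orders. The coefficient of $\tau^{-5}$ in $3\,\delta\CC(f,f_\xi,f_{-\xi})$ is therefore
\[
\int_\Gamma\chi^2\beta Q_0^2\,e\int_0^\infty\Big(2T\,S_aT-\frac{T^4}{12}\Big)e^{-2aT}\,dT\,dy=\int_\Gamma\frac{\chi^2\beta Q_0^2\,e(y)}{4a^5}\,dy .
\]
It follows that $e(y)=0$. In terms of the original functions and normals, this is \eqref{DN}.

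\step{Step 5. Recovering the manifold.}
We return to the original notation and to general $m$. Fix a disc $\Gamma'\Subset\Gamma$.

Let $n\ge3$. By \eqref{DN},
\[
\Lambda_2f\,dS_2=\omega^{n-2}(\Lambda_1-b_0)f\,dS_1 .
\]
Each $\Lambda_j$ is symmetric for $dS_j$, so $\omega^{n-2}$ commutes with $\Lambda_1$. By the Hopf lemma the kernel of $\Lambda_1$ has no zeros off the diagonal. Hence $\omega$ is constant.

Choose a smooth $c_0>0$ on $M_1$ with $c_0=1$ and $\p_\nu c_0=b_0$ on $\Gamma'$. The functions $v_f^{(1)}/c_0$ solve a Schr\"odinger equation for the metric $c_0^{4/(n-2)}g_1$. Its DN map on $\Gamma'$ is $\Lambda_1-b_0$, which is also the DN map of the Laplacian of $\omega^{-2}g_2$. Apply (L1), and multiply the resulting conformal factor by $c_0$. We obtain $J:M_1\to M_2$ and a positive $g_1$-harmonic function $c$ with
\[
J^*g_2=\sigma g_1,\quad\sigma=\omega^2c^{\frac4{n-2}},\qquad J=\Id,\ \ c=1,\ \ \p_\nu c=b_0\ \text{ on }\Gamma' .
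\]

Let $n=2$. On $\Gamma'$, the operator $\omega\Lambda_2$ is the DN map of a metric conformal to $g_2$ which induces the same arc length as $g_1$. The DN map of a surface equals $|D|$ in arc length, modulo a smoothing operator. Thus $b_0=0$, and (L2) gives $J$ and $\sigma$. We put $c=1$.

In both cases $v_f^{(1)}-c\,v_f^{(2)}\circ J$ is harmonic. By \eqref{DN} it has zero Cauchy data on $\Gamma'$, for every $f\in C_c^\infty(\Gamma)$. It therefore vanishes. Taking boundary values, we see that $J=\Id$ and $c=1$ on all of $\Gamma$.

\step{Step 6. Recovering $p$ and $q$.}
Let $p'=J^{-1}(p_2)$. The identity $\A_1=\A_2$ now reads
\[
\p_\nu v^{(1)}_f(p_1)=(\sigma c^2)(p')^{-1/2}\,\p_\nu v^{(1)}_f(p').
\]
So the corresponding combination of the Poisson kernels with poles $p_1$ and $p'$ has zero Cauchy data on $\Gamma$, and vanishes in $M_1^\circ$. This forces $p'=p_1$ and $(\sigma c^2)(p_1)=1$.

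The second configuration is thus equivalent to $(M_1,g_1,\tilde q,p_1)$, where $\tilde q=\sigma c^{1-m}q_2\circ J$. Equivalent configurations have the same form $\B$ by \eqref{taylor}. Hence, for a fixed nonzero $f_0\ge0$ and all $f,f'\in C_c^\infty(\Gamma)$,
\begin{equation}\label{last}
\int_{M_1}h\,(q_1-\tilde q)\,v_{f_0}^{m-2}\,v_fv_{f'}\,dV=0 .
\end{equation}
Since $h$ and $v_{f_0}$ are positive in the interior, Proposition \ref{lin}(a) gives $q_1=\tilde q$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In (1), Proposition \ref{forms} gives \eqref{last} directly with $\tilde q=q_2$. In (2), Definition \ref{gauge} gives $\sigma=c^{m-1}$, so $c^{(n-2)m-(n+2)}$ is constant. The exponent is nonzero and $c|_\Gamma=1$. Hence $c=\sigma=1$.
\end{proof}

\end{document}
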